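# Instanton corrections to semi-infinite $A$-variations of Hodge structure

Claude

*Autonomous unpublished manuscript*

## § 1. Introduction

Mirror symmetry identifies two Frobenius manifolds of very different origin. On the $B$-side, Barannikov and Kontsevich [BK] obtain a Frobenius manifold from the differential Gerstenhaber–Batalin–Vilkovisky (dGBV) algebra of polyvector fields. Manin [Ma1] isolated the two axioms that their construction needs, the $d\Delta$-lemma and the existence of an integral. On the $A$-side one has the Gromov–Witten potential $\Phi_{GW}(X)$, whose definition involves no such algebra.

Merkulov [Me] showed that Barannikov's semi-infinite variations of Hodge structure [Ba] make sense for any dGBV algebra satisfying Manin's axioms. The Dolbeault algebra of a Calabi–Yau manifold $X$ with Kähler form $\omega$,
$$
\big(\Gamma(X,\Omega^{*,*}_X),\ \wedge,\ \bar\partial,\ \Delta=[\bar\partial,\Lambda_\omega]\big), \tag{1}
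$$
then gives a variation $\mathsf{VHS}^A(X)$ over the extended Kähler cone. He matched it with the $B$-model for dual torus fibrations, where instantons are absent, and asked how instanton corrections could be built into $\mathsf{VHS}^A$.

We show that this can be done within the class of dGBV algebras satisfying Manin's axioms. The reason is that the Barannikov–Kontsevich–Manin theorem has a converse (Theorem 4.3.1):

> *Every formal Frobenius manifold with flat unit is the Frobenius manifold of a unital dGBV algebra which satisfies the $d\Delta$-lemma and carries an integral.*

Thus the third of the three constructions compared in [Ma1] contains the other two, namely quantum cohomology and the formal germs of Saito's Frobenius manifolds. The algebra is given by universal formulae over $\mathbb Q$. It has an additional grading, and among algebras with such a grading it is unique up to quasi-isomorphism (Theorem 5.1.1).

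For every smooth projective $X$ we obtain a dGBV algebra $A(X)$ which is free over the Novikov ring. Its classical limit is quasi-isomorphic to (1), and its semi-infinite variation of Hodge structure is the big quantum connection (Theorem 6.1.1). For Calabi–Yau threefolds we prove that the mirror equality $\Phi_{GW}(X)=\Phi^W_{\rm compl}(\hat X)$ always lifts to a quasi-isomorphism between this algebra and the algebra of polyvector fields on $\hat X$ (Theorem 6.2.1).

The closest earlier results are due to Drummond-Cole and Vallette [DV], Drummond-Cole [D], and Khoroshkin, Markarian and Shadrin [KMS]. They identify hypercommutative algebras, up to homotopy, with BV algebras in which $\Delta$ has been trivialized. That identification involves no metric, unit or $d\Delta$-lemma, and the potential depends on the trivialization, which is an additional datum. The theorem of [KMS] is our main input. The new step is to show that the Feynman diagrams of Kodaira–Spencer theory [BCOV, LS] form a *free* resolution of the cyclic hypercommutative operad. This lets us assign values to all diagrams consistently, and those values define a strict algebra. The idea of expressing mirror symmetry by quasi-isomorphisms of dGBV algebras appears in [CZ] and [DV].

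Our results concern existence and uniqueness. The Gromov–Witten invariants are an input to the construction of $A(X)$, so we do not compute them, and we do not prove the mirror equality for new pairs.

Section 2 recalls how a potential arises from a dGBV algebra. Section 3 studies the operad of Feynman diagrams. Existence is proved in Section 4 and uniqueness in Section 5. The geometric applications are in Section 6.

## § 2. Hodge algebras and their potentials

**2.1. Conventions.** The ground ring $k$ is a commutative $\mathbb Q$-algebra. Everything is $\mathbb Z_2$-graded, and Koszul signs in multilinear formulae are understood. Operads are defined over $\mathbb Q$. For a cyclic operad [GK] we write $\mathcal O((m))=\mathcal O(m-1)$ for the operations with $m$ legs.

A *dGBV algebra* is a unital supercommutative algebra $A$ with an odd derivation $d$ and an odd operator $\Delta$ of order at most 2, such that $\Delta 1=0$ and $d^2=\Delta^2=d\Delta+\Delta d=0$. Its bracket is
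$$
[a\bullet b]=(-1)^{\tilde a}\big(\Delta(ab)-(\Delta a)b\big)-a\Delta b .
$$
Two dGBV algebras are *quasi-isomorphic* if they are connected by a chain of morphisms inducing isomorphisms on $d$-cohomology.

**2.2. Frobenius potentials.** Let $H=ke\oplus\bar H$, where $e$ is even and $\bar H$ is free of finite rank. Let $g$ be a perfect even symmetric pairing on $H$. A formal Frobenius manifold with flat unit $e$ is given by an even series
$$
\Phi(t)=\sum_{m\ge3}\frac1{m!}\Phi_m(t,\dots,t)
$$
which satisfies the WDVV equations and
$$
\Phi_3(e,a,b)=g(a,b),\qquad \Phi_m(e,\dots)=0\quad(m\ge4). \tag{2}
$$
We call such a series a *Frobenius potential*. The WDVV equations are equivalent to the existence of a morphism of cyclic operads
$$
\rho:\ \mathsf{Hycomm}((m))=H_*(\overline M_{0,m})\longrightarrow \operatorname{Hom}(H^{\otimes m},k),\qquad [\overline M_{0,m}]\mapsto\Phi_m .
$$
On the right, gluing is contraction with $g^{-1}$. The fundamental classes generate $\mathsf{Hycomm}$. See [KM] or [Ma2, Ch. III].

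**2.3. Hodge algebras.** We use the notion of Losev and Shadrin [LS], without their finiteness and trace conditions. A *Hodge algebra* is a dGBV algebra $A$ with an even operator $\Pi$, an odd operator $G$ and an even functional $\int:A\to k$, subject to the following conditions.

**(H1)** One has $dG+Gd=1-\Pi$, $\ d\Pi=0$, $\ \Pi1=1$, and
$$
\Pi^2=\Pi,\qquad G^2=G\Delta+\Delta G=0,\qquad \Pi G=G\Pi=\Pi\Delta=\Delta\Pi=0. \tag{3}
$$

**(H2)** The complex $((1-\Pi)A,\Delta)$ is acyclic.

**(H3)** One has $\int da=0$, and $\int (ua)b=(-1)^{\tilde u\tilde a}\int a(ub)$ for $u=\Delta,G,\Pi$. The module $H=\Pi A$, with $e=1$ and $g(a,b)=\int ab$, is as in 2.2.

**2.3.1. Lemma.** *A Hodge algebra satisfies Manin's axioms. That is, $\int$ is an integral inducing a perfect pairing on $H(A,d)$, and*
$$
\operatorname{Im}d\cap\operatorname{Ker}\Delta=\operatorname{Im}\Delta\cap\operatorname{Ker}d=\operatorname{Im}d\Delta .
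$$

**Proof.** By (H1) we have $H(A,d)=H$, so the first claim is (H3). The operator $dG$ is a projector onto $\operatorname{Im}d\subset(1-\Pi)A$ which commutes with $\Delta$. By (H2), $\Delta$ is therefore acyclic on $\operatorname{Im}d$, which gives $\operatorname{Im}d\cap\operatorname{Ker}\Delta=\operatorname{Im}d\Delta$. If $x=\Delta y$ and $dx=0$, then $x=dGx=-d\Delta Gy$. $\square$

**2.4. Example.** Let $Y$ be a Calabi–Yau manifold with a Ricci-flat Kähler metric. The dGBV algebra
$$
PV(Y)=\Gamma(Y,\wedge^*T_Y\otimes\Omega^{0,*}_Y)
$$
of [BK] is a Hodge algebra. Here $\Pi$ is the harmonic projector, and $G$ is $\bar\partial^*$ composed with the Green operator.

**2.5. The semi-infinite variation of a Hodge algebra.** Put $P=\Delta G$. This operator is even and self-adjoint, and
$$
[d,P]=-\Delta,\qquad P^2=P\Delta=\Delta P=P\Pi=\Pi P=0 .
$$
Let $\tau_m$ be the sum over all trivalent trees with $m$ labelled legs of the following operation: put the product at each vertex, $P$ on each internal edge, and $\Pi$ on each leg. Taking one leg as the output, define a series $\Phi_A$ by
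$$
(\Phi_A)_m(h_0,\dots,h_{m-1})=\int h_0\,\tau_m(h_1,\dots,h_{m-1}).
$$

Let $t=\sum t^ae_a$ be the generic even element of $H$. Define $\Gamma\in A[[t]]$ recursively by $\Gamma=t+\frac12P(\Gamma^2)$. The following is well known [BK, Ma1, Ba, LS]. We include a proof to fix the normalizations.

**2.5.1. Proposition.** *One has $\Delta\Gamma=0$ and $d\Gamma+\frac12[\Gamma\bullet\Gamma]=0$. The semi-infinite variation of Hodge structure*
$$
\mathcal E=H\big(A[[t,\hbar]],\ d+[\Gamma\bullet\ ]+\hbar\Delta\big),\qquad \nabla_a=\partial_a+\hbar^{-1}\partial_a\Gamma,
$$
*is freely generated by the classes $[\partial_a\Gamma]$, and*
$$
\hbar\nabla_a[\partial_b\Gamma]=\sum_c(\Phi_A)_{ab}^{\ \ c}\,[\partial_c\Gamma]. \tag{4}
$$
*In particular, $\Phi_A$ is the Barannikov–Kontsevich–Manin potential of $A$.*

**Proof.** Clearly $\Delta\Gamma=0$. Hence $[\Gamma\bullet\Gamma]=\Delta(\Gamma^2)$ and $\Delta(\Gamma^3)=3\Gamma\Delta(\Gamma^2)$. For $\Theta=d\Gamma+\frac12\Delta(\Gamma^2)$ we get
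$$
\Theta=P(\Gamma\,d\Gamma)=P(\Gamma\Theta)-\tfrac16P\Delta(\Gamma^3)=P(\Gamma\Theta).
$$
So $\Theta=0$, by induction on the order in $t$.

The differential defining $\mathcal E$ is therefore $e^{-\Gamma/\hbar}(d+\hbar\Delta)e^{\Gamma/\hbar}$, and the $\partial_a\Gamma$ are cocycles. Since $[d+\hbar\Delta,G]=1-\Pi$, they form a basis of the cohomology modulo $(t)$. By completeness they form a basis of $\mathcal E$.

Write $\hbar\nabla_a[\partial_b\Gamma]=\sum C_{ab}^c[\partial_c\Gamma]$ with $C_{ab}^c\in k[[t,\hbar]]$, and put
$$
J=\hbar\,\Pi e^{\Gamma/\hbar}=\hbar e+t+\tfrac12\hbar^{-1}\Pi(\Gamma^2)+O(\hbar^{-2}).
$$
Applying $\Pi e^{\Gamma/\hbar}$ gives $\hbar\,\partial_a\partial_bJ=\sum C_{ab}^c\,\partial_cJ$. The left side has no positive powers of $\hbar$, and $\partial_cJ=e_c+O(\hbar^{-1})$. So $C^c_{ab}$ does not depend on $\hbar$, and
$$
\sum_c C_{ab}^ce_c=\tfrac12\,\partial_a\partial_b\,\Pi(\Gamma^2).
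$$
Expanding $\Gamma$ in trees shows that $\frac12\Pi(\Gamma^2)=\sum_m\tau_m(t,\dots,t)/(m-1)!$, which is the gradient of $\Phi_A$. This proves (4).

Modulo $\hbar$, equation (4) is Manin's definition of the product. His metric $\int\partial_a\Gamma\,\partial_b\Gamma$ equals $g_{ab}$, because $\operatorname{Im}\Delta$ is orthogonal to $\operatorname{Ker}\Delta$. $\square$

## § 3. The operad of Feynman diagrams

**3.1. Adjoining unary operations.** Let $\mathsf{BV}$ be the operad of Batalin–Vilkovisky algebras without unit, and put $E=\mathsf{BV}(1)=\mathbb Q[\Delta]/(\Delta^2)$. By [Ge], $\mathsf{BV}(n)$ is the homology of the space of $n$ framed little discs. For $n\ge2$ this space is equivariantly homotopy equivalent to $M_{0,n+1}\times(S^1)^{n+1}$. Therefore
$$
\mathsf{BV}(n)\ \text{ is a free } E^{\otimes(n+1)}\text{-module for } n\ge2, \tag{5}
$$
with one copy of $E$ acting at each leg.

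Let $U\supset E$ be an associative algebra with a decomposition of $E$-bimodules $U=E\oplus\bar U$. Denote by $\mathsf{BV}[U]$ the pushout of operads $\mathsf{BV}\leftarrow E\to U$. All trees below have labelled legs and vertices of valence at least three.

**3.1.1. Lemma.** *One has $\mathsf{BV}[U](1)=U$ and, for $n\ge2$,*
$$
\mathsf{BV}[U](n)=\bigoplus_T\ \Big(\bigotimes_{\text{vertices }v}\mathsf{BV}((v))\Big)\otimes_{E^{\otimes\text{flags}}}\Big(\bar U^{\otimes\text{internal edges}}\otimes U^{\otimes\text{legs}}\Big),
$$
*where $T$ runs over trees with $n+1$ legs.*

**Proof.** Form the same sum with $U$ on all edges. The pushout is its quotient by the relations which identify a tree having the label $1$ on an internal edge with the tree in which that edge is contracted. Decompose each internal label along $E\oplus\bar U$, and contract the edges labelled by $E$. By associativity in $\mathsf{BV}$, the result does not depend on the order of the contractions. This map kills the relations, and it is inverse to the natural map from the displayed sum to the pushout. $\square$

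**3.2. The operad of Hodge algebras.** From now on $U$ is the algebra generated by $\Delta,G,\Pi$, subject to $\Delta^2=0$ and (3). It has the basis $1,\Delta,\Pi,G,G\Delta$. We take
$$
\bar U=\mathbb Q\Pi\oplus EG .
$$
Give $U$ the differential $\partial G=1-\Pi$, $\ \partial\Delta=\partial\Pi=0$. Then $\partial(G\Delta)=\Delta$, so $H(U)=\mathbb Q$.

Put $\mathcal P=\mathsf{BV}[U]$. This is a dg cyclic operad in which $\Delta,G,\Pi$ are self-adjoint. It is bigraded by the number of $\Delta$'s and the number of $G$'s. We use the homological degree
$$
\sigma=\#G-\#\Delta,
$$
which $\partial$ lowers by one.

One can adjoin a unit to any $\mathcal P$-algebra, with $\Delta1=G1=0$ and $\Pi1=1$. So we may add $\mathcal P(0)=\mathbb Q1$ without changing the other components. Inserting $1$ in the $i$-th leg gives chain maps
$$
\pi_i:\mathcal P((m))\to\mathcal P((m-1)),\qquad m\ge3 .
$$
On a trivalent tree built from the generators, $\pi_i$ evaluates the operator on that leg by $\Delta,G\mapsto0$, $\ \Pi\mapsto1$, and erases the adjacent vertex. This description does not depend on the choice of an output.

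Every Hodge algebra is a unital dg $\mathcal P$-algebra with an invariant pairing.

**3.3. Feynman diagrams.** Let $\mathcal Q\subset\mathcal P$ consist of the elements with $\Pi$ on every leg. It is a dg cyclic operad with identity $\Pi$, and it is stable under the $\pi_i$. We have $\mathcal Q((2))=\mathbb Q\Pi$ and $\mathcal Q((3))=\mathbb Q\tau_3$. The elements $\tau_m\in\mathcal Q((m))$ are $S_m$-invariant and have $\sigma=0$. Since $P^2=P\Pi=0$,
$$
\pi_i\tau_3=\Pi,\qquad \pi_i\tau_m=0\quad(m\ge4). \tag{6}
$$

We shall use the following result of [KMS, §§ 1–2]. Let
$$
U'=\mathbb Q\langle\Delta,\phi_1,\phi_2,\dots\rangle/(\Delta^2),\qquad \phi(z)=\sum\phi_iz^i .
$$
Its differential $[d,\ ]$ is determined by $e^{-\phi(z)}d\,e^{\phi(z)}=d+z\Delta$. Then $H(U')=\mathbb Q$, and there is a quasi-isomorphism of operads
$$
\theta:\mathsf{Hycomm}\longrightarrow\mathsf{BV}/\Delta:=\mathsf{BV}[U'] .
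$$
The element $\theta[\overline M_{0,m}]$ is a sum over rooted trees with the iterated product at each vertex. The leaves carry $e^{-\phi(-\psi)}$, the root carries $e^{\phi(\psi)}$, and the internal edges carry
$$
\frac{1-e^{-\phi(-\psi'')}e^{\phi(\psi')}}{\psi'+\psi''}.
$$
The classes $\psi$ at a vertex $v$ are integrated over $\overline M_{0,v}$.

**3.3.1. Theorem.** *The $\tau_m$ are cycles, and $[\overline M_{0,m}]\mapsto[\tau_m]$ defines an isomorphism of cyclic operads $\mathsf{Hycomm}\simeq H(\mathcal Q)$ on the components with at least two legs. In particular, $H(\mathcal Q)$ is concentrated in degree $\sigma=0$.*

**Proof.** The assignment $\phi(z)\mapsto -zP$ defines a morphism of dg algebras $U'\to U$, since
$$
(1+zP)\,d\,(1-zP)=d+z\Delta .
$$
Both algebras have homology $\mathbb Q$. Hence $U'\to U$ and $U'/E\to U/E$ are quasi-isomorphisms.

Apply Lemma 3.1.1 to both algebras, taking for $\bar U'$ the ideal generated by the $\phi_i$. Filter $\mathsf{BV}[U'](n)$ and $\mathcal P(n)$ by the number of internal edges. These filtrations are finite. In the associated graded complexes, the internal edges carry $U'/E$ and $U/E$ respectively. By (5), tensoring with the vertex labels preserves quasi-isomorphisms. Thus $\mathsf{BV}/\Delta\to\mathcal P$ is a quasi-isomorphism in positive arities.

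Composing all legs with $\Pi$ is a projector of $\mathcal P((m))$ onto $\mathcal Q((m))$. It is homotopic to the identity, because $\partial G=1-\Pi$. So $H(\mathcal Q)=H(\mathcal P)$ as operads.

Now apply this projector to the image of $\theta[\overline M_{0,m}]$. Each leg becomes $\Pi$, and each internal edge becomes $P$. No class $\psi$ remains, so only trivalent trees contribute, and the result is $\tau_m$. The resulting isomorphism is cyclic because it takes $S_m$-invariant generators to $S_m$-invariant elements. $\square$

**3.4. Freeness.** Each internal edge of a tree in $\mathcal Q$ is labelled by $\Pi$ or by an element of $EG$. Cutting along the $\Pi$-edges shows that, if we forget the differential, $\mathcal Q$ is the free cyclic operad on the trees without $\Pi$-edges.

Let $\mathcal D^j((m))\subset\mathcal Q((m))$ be spanned by the trees with at least $j$ internal $\Pi$-edges. These are subcomplexes. Put $\mathcal D=\mathcal D^1$ and $\mathcal V=\mathcal Q/\mathcal D$. For $j\geq1$, the quotient $\mathcal D^j((m))/\mathcal D^{j+1}((m))$ is a direct sum of tensor products of complexes $\mathcal V((m'))$ with $3\le m'<m$.

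**3.4.1. Lemma.** *Let $m\ge3$.*

*(i) The homology of $\mathcal V((m))$ vanishes in degrees $\sigma<0$. Every class of degree $0$ is represented by a cycle of $\mathcal Q((m))$.*

*(ii) The space $H_0(\mathcal D((m)))$ is spanned by composites of degree $0$ cycles with fewer than $m$ legs.*

**Proof.** Assume (i) for all $m'<m$. By the Künneth formula, the complexes $\mathcal D^j((m))/\mathcal D^{j+1}((m))$ with $j\ge1$ have no homology in negative degrees. Their homology in degree $0$ is spanned by images of composites of cycles.

It follows that $H_{<0}(\mathcal D((m)))=0$. It also follows that a degree $0$ cycle in $\mathcal D^j$ can be moved into $\mathcal D^{j+1}$ by subtracting composites of cycles and a boundary. Iterating gives (ii). Now (i) follows from Theorem 3.3.1 and the exact sequence
$$
H_\sigma(\mathcal Q((m)))\to H_\sigma(\mathcal V((m)))\to H_{\sigma-1}(\mathcal D((m))).\qquad\square
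$$

## § 4. From Frobenius manifolds to Hodge algebras

**4.1. Feynman rules.** Let $(H,g,e)$ be as in 2.2. A *Feynman rule* is a morphism of dg cyclic operads
$$
r:\mathcal Q((m))\to\operatorname{Hom}(H^{\otimes m},k),\qquad m\ge2,\qquad r(\Pi)=g,
$$
where the target has zero differential, such that
$$
r(x)(h_1,\dots,h_{i-1},e,h_{i+1},\dots,h_m)=r(\pi_ix)(h_1,\dots,h_{i-1},h_{i+1},\dots,h_m)\quad(m\ge3). \tag{7}
$$
Raising one index, we may regard $r$ as a unital $\mathcal Q$-algebra structure on $H$ with unit $e$.

A Hodge algebra $A$ has the Feynman rule
$$
r_A(x)(h_0,h_1,\dots)=\int h_0\,x(h_1,\dots),
$$
and $r_A(\tau_m)=(\Phi_A)_m$.

**4.1.1. Proposition.** *For every Frobenius potential $\Phi$ there is a Feynman rule $r$ which vanishes in degrees $\sigma\ne0$ and satisfies $r(\tau_m)=\Phi_m$.*

**Proof.** By Theorem 3.3.1 we can regard the morphism $\rho$ of 2.2 as defined on the cycles of $\mathcal Q$, where it kills the boundaries. By (2) and (6) it satisfies (7) on the generators $\tau_m$. Hence it satisfies (7) on all cycles.

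We construct $r$ by induction on $m$, so that it agrees with $\rho$ on cycles. For $m\le3$ there is nothing to choose. Let $m\ge4$, and let $Z$ be the space of degree $0$ cycles in $\mathcal Q((m))$.

By freeness, the values already chosen determine $r$ on $\mathcal D((m))$. There it kills $\partial\mathcal D((m))$, vanishes in degrees $\sigma\neq0$, and satisfies (7). By Lemma 3.4.1(ii), it agrees with $\rho$ on $Z\cap\mathcal D((m))$. So the two maps combine to an equivariant map on
$$
S=Z+\mathcal D((m))_{\sigma=0}
$$
which satisfies (7).

Choose a bigraded $S_m$-stable complement $C_m$ to $S$ in $\mathcal Q((m))_{\sigma=0}$. For $x\in C_m$, let $r(x)$ vanish on $\bar H^{\otimes m}$. On a tensor of elements of $\{e\}\cup\bar H$ with $e$ in the $i$-th place, define $r(x)$ by (7). If $e$ occupies two places, the two definitions agree: by induction, both are obtained by deleting the two legs.

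Finally, put $r=0$ in degrees $\sigma\ne0$. The resulting map is equivariant, is compatible with gluing, and satisfies (7). It kills boundaries, since those of degree $0$ lie in $Z$. $\square$

**4.2. The algebra of a Feynman rule.** For $n\ge2$, let $\mathcal N(n)\subset\mathcal P(n)$ be spanned by the rooted trees with $\Pi$ on the leaves, elements of $EG$ on the internal edges, and an element of
$$
(1-\Pi)U=(1-\Pi)E\oplus GE
$$
on the root. Put $\mathcal N(1)=0$.

**4.2.1. Lemma.** *The collection $\mathcal N$ is stable under insertion of $1$ in a leaf. Each $\mathcal N(n)$ is acyclic for the action of $\Delta$ on the root.*

**Proof.** Inserting $1$ changes the shape of the rest of the tree only if the adjacent vertex is trivalent. In that case the other two labels at this vertex are multiplied, with an element of $E$ between them. The first claim follows from
$$
EG\cdot EG=EG\cdot\Pi=(1-\Pi)U\cdot\Pi=0,\qquad (1-\Pi)U\cdot EG\subset(1-\Pi)U .
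$$
By (5), $\mathcal N(n)$ is free over the copy of $E$ acting on the root. This gives the second claim. $\square$

**4.2.2. Proposition.** *For every Feynman rule $r$, the free $k$-module*
$$
A(r)=H\ \oplus\ \bigoplus_{n\ge2}\mathcal N(n)\otimes_{S_n}\bar H^{\otimes n}
$$
*is a Hodge algebra with Feynman rule $r$. For every Hodge algebra $B$ there is a morphism of Hodge algebras $A(r_B)\to B$ which is the identity on $H$.*

**Proof.** *Step 1: the free algebra.* Let $F$ be the free unital dg $\mathcal P$-algebra generated by $\bar H$, subject to $\Pi h=h$ and $dh=0$. Identify $H$ with $k1\oplus\bar H\subset F$.

The submodule $F_0=\Pi F$ is the free unital $\mathcal Q$-algebra on $\bar H$. So $r$ defines a morphism of dg $\mathcal Q$-algebras
$$
\varepsilon:F_0\to H
$$
which is the identity on $H$.

Write $F_0=k1\oplus\bar F_0$, where $\bar F_0$ is the part of positive degree in $\bar H$. Cut each tree in $(1-\Pi)F$ at the $\Pi$-labelled edges or leaves nearest to the root. By Lemma 3.1.1 this gives
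$$
F=F_0\oplus\bigoplus_{n\ge2}\mathcal N(n)\otimes_{S_n}\bar F_0^{\otimes n}.
$$

*Step 2: a projector.* Define a linear map $\nu:F\to F$ by $\nu|_{F_0}=\varepsilon$ and
$$
\nu\big(w(v_1,\dots,v_n)\big)=w(\varepsilon v_1,\dots,\varepsilon v_n),\qquad w\in\mathcal N(n),\quad v_i\in\bar F_0. \tag{8}
$$
By Lemma 4.2.1, formula (8) remains true for all $v_i\in F_0$, and $\nu$ is a projector onto the submodule $A(r)\subset F$. We claim that
$$
\nu\big(p(v_1,\dots,v_n)\big)=\nu\big(p(\varepsilon v_1,\dots,\varepsilon v_n)\big)\qquad\text{for all }p\in\mathcal P(n),\ v_i\in F_0. \tag{9}
$$
We may assume that $p$ has $\Pi$ on all leaves. Then $p$ is a sum of an element of $\mathcal Q$ and of composites $w(q_1,\dots,q_l)$ with $w\in\mathcal N$ and $q_j\in\mathcal Q$. For the first summand, (9) holds because $\varepsilon$ is a morphism of $\mathcal Q$-algebras. For the others it follows from the same fact and (8).

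*Step 3: the quotient.* By (8) and (9), the kernel $I$ of $\nu$ is exactly the span of the differences
$$
p(v_1,\dots,v_n)-p(\varepsilon v_1,\dots,\varepsilon v_n).
$$
This span is stable under $\Delta$, $G$ and $\Pi$. It is stable under $d$, because $\varepsilon$ is a chain map. It is stable under multiplication by $F$, because $F$ is generated by $H$ and $\varepsilon$ fixes $H$.

Hence $A(r)\simeq F/I$ is a unital dg $\mathcal P$-algebra with $\Pi A(r)=H$ and $d|_H=0$. This is (H1). Condition (H2) follows from Lemma 4.2.1.

*Step 4: the integral.* Put $\int x=g(e,\Pi x)$ on $A(r)$. Then $\int dx=0$. Every element of $A(r)$ is a sum of elements $p(\mathbf h)$, where $p\in\mathcal P$ has $\Pi$ on its leaves and $\mathbf h$ is a nonempty list of elements of $H$. Applying (7) to the output leg of a product gives
$$
\int p(\mathbf h)\cdot p'(\mathbf h')=r(p*p')(\mathbf h,\mathbf h'), \tag{10}
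$$
where $p*p'\in\mathcal Q$ is obtained by gluing the two roots.

In the cyclic operad $\mathcal P$, each of $\Delta,G,\Pi$ can be moved from one side of the glued edge to the other, with the Koszul sign. So these operators are self-adjoint. Taking $p=\Pi$ in (10) shows that the pairing on $H$ is $g$ and that the Feynman rule of $A(r)$ is $r$. This completes the proof of (H3).

Finally, for a Hodge algebra $B$, the tautological morphism $F\to B$ restricts to $\varepsilon$ on $F_0$. It therefore kills $I$, and the induced morphism preserves the integral. $\square$

**4.3. The main theorem.** Call a Hodge algebra *pure* if it has an additional multiplicative $\mathbb Z$-grading $\sigma$ in which $G$ has degree $1$, $d$ and $\Delta$ have degree $-1$, and $H$ lies in degree $0$. Fix the complements $C_m$ of Proposition 4.1.1 once and for all. They do not depend on $H$ or $\Phi$.

**4.3.1. Theorem.** *For every Frobenius potential $\Phi$ over a $\mathbb Q$-algebra $k$ there is a pure Hodge algebra $A(\Phi)$ with the following properties.*

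*(i) It satisfies Manin's axioms, and its potential is $\Phi$. Its semi-infinite variation of Hodge structure is $H[[t,\hbar]]$ with the Dubrovin connection of $\Phi$.*

*(ii) It is a free $k$-module, and its formation commutes with change of the ring $k$.*

*(iii) Suppose that $H=ke\oplus\bar H$ is bigraded, with $k$ and $e$ in bidegree $(0,0)$. Suppose that $g$ is supported in total bidegree $(n,n)$, and $\Phi_m$ in total bidegree $(n+m-3,\,n+m-3)$. Then $A(\Phi)$ is a bigraded algebra, $d$ has bidegree $(0,1)$, $\Delta$ has bidegree $(-1,0)$, and $\int$ is supported in bidegree $(n,n)$.*

**Proof.** Put $A(\Phi)=A(r)$, with $r$ from Proposition 4.1.1. Since $r$ vanishes in degrees $\sigma\ne0$, the ideal $I$ is $\sigma$-homogeneous, so $A(\Phi)$ is pure.

Part (i) follows from Proposition 4.2.2, Lemma 2.3.1 and Proposition 2.5.1. Part (ii) holds because $r$ and $\nu$ are given by formulae over $\mathbb Q$.

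For (iii), give $\Delta$ bidegree $(-1,0)$ and $G$ bidegree $(0,-1)$. Then $\tau_m$ has bidegree $(3-m,3-m)$, so $\rho$ is homogeneous. Each step in the construction of $r$ preserves homogeneity. Hence $\varepsilon$ and $I$ are homogeneous. $\square$

## § 5. Uniqueness

In this section $k$ is a field.

**5.1. Algebras with the same potential.** Say that a Hodge algebra is *of threefold type* if it is $\mathbb Z$-graded, with $d$ of degree $1$ and $\Delta,G$ of degree $-1$, if $\int$ is supported in degree $6$, and if $H=ke\oplus H^{\ge2}$. An example is $PV(Y)$ for a Calabi–Yau threefold $Y$ with $h^{1,0}=h^{2,0}=0$.

**5.1.1. Theorem.** *Let $B_0$ and $B_1$ be Hodge algebras with the same data $(H,g,e,\Phi)$. Assume that either*

*(a) both are pure, or*

*(b) both are of threefold type, with the same grading on $H$.*

*Then $B_0$ and $B_1$ are quasi-isomorphic.*

**Proof.** Let $r_0,r_1$ be their Feynman rules. They agree on cycles, by Theorem 3.3.1. Let $K=k[s,ds]$ be the algebra of polynomial forms on an interval. We construct a Feynman rule over $K$ which restricts to $r_i$ at $s=i$. By this we mean a morphism of dg cyclic operads
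$$
\tilde r:\mathcal Q((m))\to\operatorname{Hom}(H^{\otimes m},k)\otimes K
$$
satisfying (7). All maps are to be homogeneous. In case (a) this refers to $\sigma$, with $\sigma(ds)=-1$. In case (b) it refers to the given grading, with $\deg ds=1$, and we take $\bar H=H^{\ge2}$.

For $m\le3$ take $\tilde r$ constant. Let $m\ge4$, and suppose that $\tilde r$ is defined for fewer legs. On tensors containing $e$ it is then prescribed by (7), consistently, as in Proposition 4.1.1. It remains to define its component with values in $M\otimes K$, where $M=\operatorname{Hom}(\bar H^{\otimes m},k)$.

This component is prescribed on $\mathcal D((m))$. Extend it to a linear map $f$ by using $(1-s)r_0+sr_1$ on a complement. Put $K_0=\operatorname{Ker}(K\to k\times k)$. The failure of $f$ to be a chain map is an odd chain map
$$
o=d_Kf-f\partial:\ \mathcal V((m))\to M\otimes K_0 .
$$
If $o$ vanishes on homology, it is null-homotopic. Subtracting a null-homotopy from $f$ and averaging over $S_m$ then completes the induction.

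The cohomology of $K_0$ is spanned by $ds$ and is detected by $\int_0^1$. Let $x$ be a bihomogeneous cycle of $\mathcal V((m))$. There are three cases.

- If $\sigma(x)<0$, then $x$ is a boundary by Lemma 3.4.1(i).
- If $\sigma(x)=0$, the same lemma lets us assume that $x$ is a cycle of $\mathcal Q$. Then $\int_0^1o(x)=r_1(x)-r_0(x)=0$.
- If $\sigma(x)>0$, then in case (a) the element $o(x)$ has $\sigma\ge0$, so it has no $ds$-component. In case (b), let $x$ contain $a$ operators $G$ and $b$ operators $\Delta$. A tree has at most $m-3$ internal edges, so $b<a\le m-3$. The form $\int_0^1o(x)$ is supported in degree $6+a+b<2m$, and therefore vanishes on $\bar H^{\otimes m}$.

So $\tilde r$ exists. Steps 1–3 of Proposition 4.2.2 apply over the dg ring $K$. They give a dGBV algebra $A(\tilde r)$, which $G$ contracts onto $H\otimes K$. Hence all arrows in
$$
B_0\longleftarrow A(r_0)\longleftarrow A(\tilde r)\longrightarrow A(r_1)\longrightarrow B_1
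$$
are quasi-isomorphisms. $\square$

**5.2. Change of the opposite filtration.** Barannikov's potentials $\Phi^W$ depend on an isotropic opposite filtration $W$. Two choices differ by the action of an element $R(z)=1+R_1z+\cdots$ of Givental's group, with $R_i\in\operatorname{End}H$ [Gi2]. For a Calabi–Yau manifold, $R_i$ has degree $-2i$, so $R(z)e=e$.

In the rest of the paper, chains of quasi-isomorphisms need not respect units. We use two known facts.

- The morphism $\theta$ is the Givental transform of the commutative product by $e^{\phi(z)}$ [KMS, § 6].
- Restriction along a quasi-isomorphism of operads in characteristic zero is an equivalence of the homotopy categories of algebras [Hi]. So two $\mathsf{BV}/\Delta$-algebras are quasi-isomorphic if their underlying $\mathsf{Hycomm}$-algebras are.

**5.2.1. Proposition.** *If $\Phi'$ is the transform of $\Phi$ by $R(z)$, with $R(z)e=e$, then $A(\Phi)$ and $A(\Phi')$ are quasi-isomorphic.*

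**Proof.** Extend $R(z)$ to $A(\Phi)$ by the identity on $(1-\Pi)A(\Phi)$. It commutes with $d$. So $e^{\phi(z)}=R(z)(1-zP)$ defines a second $\mathsf{BV}/\Delta$-structure on the same dGBV algebra. By the first fact, this structure induces on $H$ the hypercommutative algebra with potential $\Phi'$. So does the standard structure $1-zP$ on $A(\Phi')$.

In both cases the hypercommutative operations preserve $\sigma$, and the cohomology lies in degree $\sigma=0$. Truncation at $\sigma=0$ shows that both $\mathsf{Hycomm}$-algebras are quasi-isomorphic to their common cohomology. Now apply the second fact. $\square$

## § 6. Instanton corrections and mirror symmetry

**6.1. The corrected $A$-model.** Let $X$ be a smooth complex projective variety of dimension $n$. Let $\Lambda$ be the completed semigroup ring of its effective curve classes, with maximal ideal $\mathfrak m$. Take $H=H^*(X,\Lambda)$ with the Poincaré pairing, and $\bar H=H^{>0}(X,\Lambda)$. The series
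$$
\Phi_{GW}(X)=\sum_{m\ge3}\sum_\beta\frac{q^\beta}{m!}\langle t,\dots,t\rangle_{0,m,\beta}
$$
is a Frobenius potential [Ma2]. Put $A(X)=A(\Phi_{GW}(X))$.

**6.1.1. Theorem.** *The dGBV algebra $A(X)$ is free over $\Lambda$ and satisfies Manin's axioms. Moreover:*

*(i) its Frobenius manifold is the big quantum cohomology of $X$, and its semi-infinite variation of Hodge structure is the big quantum connection;*

*(ii) its classical limit $A(X)/\mathfrak mA(X)$ is quasi-isomorphic to the algebra (1), for any Kähler form $\omega$;*

*(iii) if $X$ is Calabi–Yau, then $A(X)$ has a bigrading of the kind required in [Me, § 6.4], which induces the Hodge decomposition of $H^*(X)$.*

**Proof.** Part (i) is Theorem 4.3.1(i). If $c_1(X)=0$, the virtual classes are algebraic cycles of dimension $n+m-3$. So Theorem 4.3.1(iii) gives (iii).

By Theorem 4.3.1(ii), the classical limit is a pure Hodge algebra with potential $\frac16\int_Xt^3$. The ring $H^*(X,\mathbb C)$, with $d=\Delta=G=0$, is another one. They are quasi-isomorphic by Theorem 5.1.1(a).

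It remains to recall that (1) is also quasi-isomorphic to this ring (compare [CH]). Since $[\Delta,\Lambda_\omega]=0$, the series $\phi(z)=z\Lambda_\omega$ makes (1) a $\mathsf{BV}/\Delta$-algebra. The operator $\Lambda_\omega$ has order two and kills $1$, so the Givental action of $e^{z\Lambda_\omega}$ fixes the commutative product [DSV]. The underlying $\mathsf{Hycomm}$-algebra is thus the commutative Dolbeault algebra. This is formal by the $\partial\bar\partial$-lemma, as in [DGMS]. The second fact of 5.2 finishes the proof. $\square$

**6.2. Mirror symmetry of dGBV algebras.** Suppose that the Taylor coefficients of $\Phi_{GW}(X)$ converge absolutely at a value $q$ of the Novikov variables. We then write $A(X)_q$ for the Hodge algebra over $\mathbb C$ attached to $\Phi_{GW}(X)|_q$.

**6.2.1. Theorem.** *Let $X$ and $\hat X$ be projective Calabi–Yau threefolds with $h^{1,0}=h^{2,0}=0$. Suppose that $\Phi_{GW}(X)|_q$ and $\Phi^W_{\rm compl}(\hat X)$ define isomorphic formal Frobenius manifolds, for some $q$ and $W$. Then the dGBV algebras $A(X)_q$ and $PV(\hat X)$ are quasi-isomorphic.*

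**Proof.** Let $\Phi$ be the potential of the Hodge algebra $PV(\hat X)$. By Theorem 4.3.1(iii), $A(\Phi)$ is of threefold type. We obtain quasi-isomorphisms
$$
PV(\hat X)\ \simeq\ A(\Phi)\ \simeq\ A\big(\Phi^W_{\rm compl}(\hat X)\big)\ \simeq\ A(X)_q
$$
from Theorem 5.1.1(b), Proposition 5.2.1 and Theorem 5.1.1(a), in that order. $\square$

**6.3. Example.** For such threefolds, a degree count shows that the odd classes enter both potentials only through the metric. For the quintic and its mirror, the hypothesis of Theorem 6.2.1 therefore reduces to the genus zero mirror theorem [Gi1]. So for small $q\neq0$, the corrected algebra $A(X)_q$ of the quintic is quasi-isomorphic to the algebra of polyvector fields on the corresponding mirror quintic.

## References

[Ba] S. Barannikov, *Quantum periods I. Semi-infinite variations of Hodge structures*, Internat. Math. Res. Notices (2001).

[BK] S. Barannikov and M. Kontsevich, *Frobenius manifolds and formality of Lie algebras of polyvector fields*, alg-geom/9710032.

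[BCOV] M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, *Kodaira–Spencer theory of gravity and exact results for quantum string amplitudes*, Comm. Math. Phys. 165 (1994).

[CZ] H.-D. Cao and J. Zhou, *DGBV algebras and mirror symmetry*, math/0006123.

[CH] J. Cirici and G. Horel, *Formality of hypercommutative algebras of Kähler and Calabi–Yau manifolds*, arXiv:2302.08492.

[DGMS] P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, *Real homotopy theory of Kähler manifolds*, Invent. Math. 29 (1975).

[DSV] V. Dotsenko, S. Shadrin and B. Vallette, *Givental group action on topological field theories and homotopy Batalin–Vilkovisky algebras*, Adv. Math. 236 (2013).

[D] G. C. Drummond-Cole, *Homotopically trivializing the circle in the framed little disks*, J. Topol. 7 (2014).

[DV] G. C. Drummond-Cole and B. Vallette, *The minimal model for the Batalin–Vilkovisky operad*, arXiv:1105.2008.

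[Ge] E. Getzler, *Batalin–Vilkovisky algebras and two-dimensional topological field theories*, Comm. Math. Phys. 159 (1994).

[GK] E. Getzler and M. Kapranov, *Cyclic operads and cyclic homology*, in: Geometry, Topology and Physics, International Press, 1995.

[Gi1] A. Givental, *Equivariant Gromov–Witten invariants*, Internat. Math. Res. Notices (1996).

[Gi2] A. Givental, *Symplectic geometry of Frobenius structures*, in: Frobenius Manifolds, Vieweg, 2004.

[Hi] V. Hinich, *Homological algebra of homotopy algebras*, Comm. Algebra 25 (1997).

[KMS] A. Khoroshkin, N. Markarian and S. Shadrin, *Hypercommutative operad as a homotopy quotient of BV*, arXiv:1206.3749.

[KM] M. Kontsevich and Yu. Manin, with an appendix by R. Kaufmann, *Quantum cohomology of a product*, Invent. Math. 124 (1996).

[LS] A. Losev and S. Shadrin, *From Zwiebach invariants to Getzler relation*, Comm. Math. Phys. 271 (2007).

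[Ma1] Yu. I. Manin, *Three constructions of Frobenius manifolds: a comparative study*, math/9801006.

[Ma2] Yu. I. Manin, *Frobenius Manifolds, Quantum Cohomology, and Moduli Spaces*, Amer. Math. Soc., 1999.

[Me] S. A. Merkulov, *Semi-infinite A-variations of Hodge structure over extended Kähler cone*, arXiv preprint, December 2000.
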